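\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\endofproof{\nobreak\hfill $\blacksquare$ \goodbreak\medskip}
\def\FF{\mathbf{F}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathcal{R}}
\def\SS{\mathcal{S}}
\newcommand{\itFP}[1]{\overset{#1}{\underset{C}{\ast}}\,\FF_{2p}}

\begin{document}

\title{A Short Proof that Branched Surface Groups\\ are Measure Equivalent to Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaboriau proved that copies of the free group $\FF_{2p}$, amalgamated over the product of commutators, form a group that is measure equivalent to a free group. We give a short, self-contained proof with an explicit coupling. It rests on one induction over dyadic rectangles in $\ZZ^2$. The induction shows that adjoining to a countable group two generators with a prescribed commutator is the same, up to orbit equivalence, as adjoining one free generator.
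\end{abstract}

\section{Introduction}

Measure Equivalence (ME) was defined by M.~Gromov \cite{Gro93}, and its model case is a pair of lattices in one locally compact group. Closed hyperbolic surface groups are ME to $\FF_2$ for this reason. In 2005, D.~Gaboriau \cite{Gab05} found examples of another kind: the fundamental groups of \emph{branched surfaces}, obtained by gluing several copies of a surface along its single boundary curve.

Fix $p\geq 1$ and write $[a,b]=aba^{-1}b^{-1}$. In the free group $\FF_{2p}$ on $a_1,b_1,\dots,a_p,b_p$, let $\kappa=[a_1,b_1]\cdots[a_p,b_p]$ and $C=\langle\kappa\rangle$. For $1\leq n\leq\infty$, let $\itFP{n}$ be the free product of $n$ copies of $\FF_{2p}$ with all the copies of $\kappa$ identified. Gaboriau's results are the following (see Section~\ref{sect:generalities} for the terminology).

\begin{theorem}[Gaboriau; Cor.~\ref{cor:branched}]\label{th:main}
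The group $\itFP{n}$ is ME to $\FF_2$ if $n$ is finite, and to $\FF_\infty$ if $n=\infty$. In all cases it is orbit equivalent to $\FF_{1+n(2p-1)}$ and has $C$ as a measure free-factor.
\end{theorem}

\begin{theorem}[Gaboriau; Cor.~\ref{cor:amalgam}]\label{th:amalgam}
If $K$ is a countable group and $c\in K$ has infinite order, then $K\ast_{c=\kappa}\FF_{2p}$ and $K\ast\FF_{2p-1}$ are orbit equivalent over $K$, and are ME.
\end{theorem}

The original proof has three stages. First, an invariant random one-ended forest in the dual of a planar Cayley graph of $\FF_{2p}$ yields an invariant random spanning tree containing all the $\kappa$-edges; this use of duality goes back to \cite{BLPS01}. Next, the treeings are lifted and assembled along the amalgam, using the theorem that subrelations of treeable relations are treeable \cite{Gab00}. Finally, Hjorth's theorem \cite{Hjo06} turns a treeing into an action of a free group, and $\ell^2$ Betti numbers determine the ME class. Theorem~\ref{th:amalgam} also uses co-induced actions.

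Bridson--Tweedale--Wilton \cite{BTW07} and Alonso \cite{Alo14} obtain further examples, taking Gaboriau's results as an input. Conley--Gaboriau--Marks--Tucker-Drob \cite{CGMT} develop the planar duality argument much further and prove that \emph{every} free probability measure preserving action of a surface group is treeable. Shlyakhtenko \cite{Shl26} recently proved, by analytic methods, that the commutator is freely complemented in the von Neumann algebra of $\FF_2$.

\bigskip
This note gives a proof that needs none of the three stages. We construct the action of the free group directly, and deduce both theorems from the next statement by rewriting a presentation.

\begin{theorem}\label{th:handles}
Let $G$ be a countable group and $(h_j)_{j\in J}$ any countable family of elements of $G$. Put
\[
\Gamma=\langle\, G,\ a_j,b_j\ (j\in J)\mid [a_j,b_j]=h_j\ (j\in J)\,\rangle,
\qquad
\Lambda=G\ast\FF(t_j: j\in J).
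\]
Then $\Gamma$ and $\Lambda$ are orbit equivalent over $G$. Moreover, $\Gamma$ is ME to every group that contains $\Lambda$ with finite index.
\end{theorem}

For $G=\{1\}$ and one index $j$, this is the orbit equivalence of $\ZZ^2$ with $\ZZ$, a case of Dye's theorem \cite{Dye63}. It has a well known model, obtained by interlacing the digits of two dyadic integers (compare \cite[Sect.~6]{DKLMT22}). Our observation is that this model survives when the relation $ab=ba$ is replaced by $ab=hba$.

The other ingredients are also familiar. Solving the relations of a square grid one after another is the axial gauge of two-dimensional lattice gauge theory, and the order in which we solve them plays the part of Gaboriau's one-ended forest. Reducing to a single commutator is a step that also appears in \cite{Shl26}. We treat only specially chosen actions, so we do not recover the results of \cite{CGMT}.

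\section{Generalities about Measure and Orbit Equivalence}
\label{sect:generalities}

Groups are countable and act on the left. We abbreviate ``probability measure preserving'' to p.m.p.

\begin{definition}
The groups $\Gamma$ and $L$ are \textbf{measure equivalent} if they act on one non-zero $\sigma$-finite standard measure space by free, commuting, measure preserving actions, each with a Borel fundamental domain of finite measure. Such a space is a \textbf{coupling}.
\end{definition}

\begin{definition}
The groups $\Gamma$ and $\Lambda$ are \textbf{orbit equivalent} if they have free p.m.p.\ actions on one standard probability space with the same orbits. When both contain a group $G$, they are orbit equivalent \textbf{over $G$} if the two actions can be chosen to agree on $G$.
\end{definition}

The relative notion is the strong orbit equivalence of pairs of \cite{Gab05}. The next definition comes from the same paper.

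\begin{definition}
A subgroup $C<\Gamma$ is a \textbf{measure free-factor} if, for some free p.m.p.\ action of $\Gamma$, the orbit relation is a free product $\RR_\Gamma=\RR_C\ast\SS$. This means that $\RR_C$ and the Borel subrelation $\SS$ generate $\RR_\Gamma$, and that there is no cycle of non-trivial steps taken alternately in $\RR_C$ and in $\SS$.
\end{definition}

We use three elementary facts.
\begin{itemize}
\item[\textbf{F1}] Every group $\Lambda$ has a free p.m.p.\ action, for instance the shift on the injective points of $[0,1]^\Lambda$.
\item[\textbf{F2}] Suppose a bijection of a standard measure space agrees, on each piece of a countable Borel partition, with some measure preserving Borel automorphism. Then it is itself a measure preserving Borel automorphism.
\item[\textbf{F3}] For a free action of $C\ast F$, we have $\RR_{C\ast F}=\RR_C\ast\RR_F$, by the normal form in a free product.
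\end{itemize}

\section{An Explicit Orbit Equivalence}

\subsection{Dyadic Blocks}

Let $D$ be the set of dyadic integers $u=\sum_{i\geq0}u_i2^i$ whose digits are not eventually constant. Give $X=D\times D$ the probability measure for which all digits are independent and uniform. The maps
\[
A(u,v)=(u+1,v),\qquad B(u,v)=(u,v+1)
\]
generate a free p.m.p.\ action of $\ZZ^2$. We draw each orbit as a square grid, with an \textbf{edge} going right from $x$ to $Ax$ and an edge going up from $x$ to $Bx$.

List the digits of $x=(u,v)$ in the order $u_0,v_0,u_1,v_1,\dots$ The \textbf{$k$-block} of $x$ is the set of points obtained by changing the first $k$ digits of this list in all possible ways. It is a rectangle of the grid, with $2^{\lceil k/2\rceil}$ columns and $2^{\lfloor k/2\rfloor}$ rows. Two blocks are nested or disjoint. Adding $1$ to an element of $D$ changes finitely many digits, so every edge lies in a block, and hence so does every finite path.

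A $(k+1)$-block consists of two $k$-blocks $R$ and $R'$, its \textbf{halves}, on which the $(k+1)$-st digit is $0$ and $1$ respectively. The half $R'$ is to the right of $R$ if $k$ is even, and above $R$ if $k$ is odd. The edges from $R$ to $R'$ are the \textbf{rungs} $e_1,\dots,e_m$ of a ladder, numbered from the bottom or from the left (Figure~\ref{fig:ladder}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.75]
\draw[gray] (0,0) grid (3,3);
\draw[gray] (4,0) grid (7,3);
\foreach \y in {1,2,3} \draw[dashed] (3,\y)--(4,\y);
\draw[very thick,->] (3,3)--(3,0)--(3.92,0);
\fill (3,3) circle (2.5pt) node[above left] {$x$};
\fill (4,0) circle (2.5pt) node[below right] {$Tx$};
\node at (3.5,0.25) {\small $e_1$};
\node at (3.5,1.25) {\small $e_2$};
\node at (3.5,2.25) {\small $e_3$};
\node at (3.5,3.25) {\small $e_4$};
\node at (1.5,1.5) {$R$};
\node at (5.5,1.5) {$R'$};
\end{tikzpicture}
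\caption{A $5$-block, its ladder, and the path $P_x$.}
\label{fig:ladder}
\end{figure}

Let $T$ be the adding machine on the list of digits: it replaces an initial segment $1^k0$ by $0^k1$. This is a measure preserving bijection of $X$. If $x$ begins with $1^k0$ and its $(k+1)$-block is $R\cup R'$, then $x$ is the upper right corner of $R$ and $Tx$ is the lower left corner of $R'$. Let $P_x$ be the path from $x$ to $Tx$ that follows the side of $R$ facing $R'$ and then crosses $e_1$. Read from right to left, it spells the word
\[
w_x(a,b)=
\begin{cases}
a\,b^{\,1-2^{i}} & \text{if } k=2i,\\
b\,a^{\,1-2^{i+1}} & \text{if } k=2i+1.
\end{cases}
\]
Thus $Tx=w_x(A,B)\,x$. The smallest block containing $P_x$ is $R\cup R'$. Consequently:
\begin{itemize}
\item[$(\ast)$] Each $(k+1)$-block contains exactly one path $P_x$ that lies in neither half. This path crosses $e_1$ and no other rung.
\end{itemize}

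\subsection{The Ladder Lemma}

Given a map $\pi:Y\to X$, write $Y_x=\pi^{-1}(x)$. A permutation $s$ of $Y$ \textbf{covers} a permutation $S$ of $X$ if $\pi s=S\pi$. To give such an $s$ is to give a bijection $s_x:Y_x\to Y_{Sx}$ for each $x$.

\begin{lemma}\label{lem:ladder}
There are group words $\alpha_x,\beta_x$ in two letters, Borel functions of $x\in X$, with the following property. Let $\pi:Y\to X$ be any map, and let $h$ and $t$ be permutations of $Y$ covering $\mathrm{id}$ and $T$. Then exactly one pair of permutations $a,b$ of $Y$, covering $A$ and $B$, satisfies
\begin{align}
ab&=hba, \label{eq:square}\\
t\,y&=w_x(a,b)\,y \qquad (x\in X,\ y\in Y_x). \label{eq:path}
\end{align}
This pair is given by
\begin{equation}\label{eq:words}
a\,y=\alpha_x(h,t)\,y,\qquad b\,y=\beta_x(h,t)\,y \qquad (x\in X,\ y\in Y_x).
\end{equation}
\end{lemma}

\noindent\textsc{Proof}:
The unknowns are the bijections $a_x:Y_x\to Y_{Ax}$ and $b_x:Y_x\to Y_{Bx}$, one for each edge. On the fibre $Y_x$, condition~\eqref{eq:square} is the \emph{square equation}
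\[
a_{Bx}\,b_x=h\,b_{Ax}\,a_x ,
\]
which involves the four sides of a unit square. Condition~\eqref{eq:path} is the \emph{path equation}: the composite of the bijections along $P_x$, inverted on edges run backwards, equals $t_x$. No edge occurs twice in an equation. So an equation can be solved uniquely for any one of its edges, once bijections are given on the others.

We claim that the equations lying in a block have a unique solution on the edges of that block. A $0$-block has no edges and no equations. Suppose the claim holds for the two halves of a block $R\cup R'$. The remaining unknowns are the $m$ rungs, and exactly $m$ equations remain:
\begin{itemize}
\item[--] the one path equation given by $(\ast)$, whose only unknown is $e_1$;
\item[--] for each $1\leq i<m$, the equation of the square between $e_i$ and $e_{i+1}$, whose other two sides lie in $R$ and in $R'$.
\end{itemize}
The first determines $e_1$, and the others determine $e_2,\dots,e_m$ in turn. This proves the claim.

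By uniqueness, the solutions on nested blocks agree. Every edge and every equation lies in a block, so the whole system has exactly one solution.

Each step above expresses a rung as a product of $h^{\pm1}$, $t^{\pm1}$, and earlier edges or their inverses. By induction, the bijection on each edge is the restriction of a word in $h$ and $t$. The recipe for this word does not involve $Y$, $h$ or $t$. It depends only on the level $k$ of the smallest block containing the edge and on the position of the edge in that block, that is, on its direction and on the first $k$ digits of its origin. This gives Borel functions $\alpha,\beta$ satisfying~\eqref{eq:words}.
\endofproof

\begin{example}
\textup{The $1$-blocks give $a=t$ over the set $\{u_0=0\}$. In a $2$-block, the path equation $t=ba^{-1}$ gives $b=t^2$ over $\{u_0=v_0=0\}$. The square equation then gives $b=h^{-1}t^2$ over $\{u_0=1,\ v_0=0\}$.}
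\end{example}

\subsection{Trading Two Generators for One}

Let $G,\Gamma,\Lambda$ be as in Theorem~\ref{th:handles}. Both $\Gamma$ and $\Lambda$ act on $X$: the group $G$ acts trivially, and $a_j,b_j,t_j$ act as $A,B,T$. The relations of $\Gamma$ hold because $A$ and $B$ commute.

\begin{proposition}\label{prop:free}
Let $\Lambda$ act freely on a set $Z$, and diagonally on $Y=X\times Z$. Then the formulas
\[
a_j\,y=\alpha_x(h_j,t_j)\,y,\qquad b_j\,y=\beta_x(h_j,t_j)\,y\qquad (y=(x,z)\in Y)
\]
extend the action of $G$ to a free action of $\Gamma$ with the same orbits as $\Lambda$.
\end{proposition}

\noindent\textsc{Proof}:
Apply Lemma~\ref{lem:ladder} to each pair $(h_j,t_j)$. By~\eqref{eq:square} we obtain an action of $\Gamma$. By~\eqref{eq:path} and~\eqref{eq:words} it has the same orbits as $\Lambda$.

To prove freeness, we compare it with the diagonal action of $\Gamma$ on $Y'=X\times\Gamma$, which is free. Define $t_j$ on the fibre $Y'_x$ to be $w_x(a_j,b_j)$. This is a permutation of $Y'$ covering $T$. Together with the action of $G$, these permutations define an action of $\Lambda$ on $Y'$. Conditions~\eqref{eq:square} and~\eqref{eq:path} hold on $Y'$ by construction. By the uniqueness in Lemma~\ref{lem:ladder}, so does~\eqref{eq:words}.

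Fix $y=(x,z)\in Y$. Since $\Lambda$ acts freely on $Y$, we can define
\[
f:\Lambda y\to Y',\qquad f(\lambda y)=\lambda\,(x,1).
\]
This map is $\Lambda$-equivariant and preserves the $X$-coordinate. As~\eqref{eq:words} holds on both sides, $f$ commutes with every $a_j$ and $b_j$, and so is $\Gamma$-equivariant. Hence $\gamma y=y$ implies $\gamma(x,1)=(x,1)$, that is, $\gamma=1$.
\endofproof

In particular, $G$ embeds in $\Gamma$.

\medskip
\noindent\textsc{Proof} of Th.~\ref{th:handles}:
Suppose that $Z$ is a standard measure space on which $\Lambda$ acts freely and preserves the measure. Then the action of $\Gamma$ on $X\times Z$ is Borel and preserves the product measure, by \textbf{F2}. Taking $Z$ as in \textbf{F1} gives the orbit equivalence over $G$.

Now let $L$ contain $\Lambda$ with finite index. Take $Z=L$ with counting measure, with $\Lambda$ acting by left multiplication. Let $\ell\in L$ act on $X\times L$ by $(x,z)\mapsto(x,z\ell^{-1})$. This action is free and measure preserving, with fundamental domain $X\times\{1\}$. It commutes with $\Lambda$ and fixes the $X$-coordinate, so it commutes with $\Gamma$. If $E\subset L$ is a set of representatives for the cosets $\Lambda z$, then $X\times E$ has finite measure and meets each $\Lambda$-orbit exactly once. By Proposition~\ref{prop:free} it is a fundamental domain for $\Gamma$. Thus $X\times L$ is a coupling of $\Gamma$ and $L$.
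\endofproof

\subsection{Application}

\begin{corollary}\label{cor:amalgam}
Let $K$ be a countable group, let $c\in K$ have infinite order, and let $1\leq n\leq\infty$. Form $\Gamma$ by amalgamating $n$ copies of $\FF_{2p}$ with $K$, identifying each copy of $\kappa$ with $c$. Then $\Gamma$ is orbit equivalent over $K$ to $\Lambda=K\ast\FF_{n(2p-1)}$, and is ME to every group containing $\Lambda$ with finite index.
\end{corollary}

\noindent\textsc{Proof}:
Let $a_{ij},b_{ij}$, $1\leq i\leq p$, generate the $j$-th copy of $\FF_{2p}$. Let $G$ be the free product of $K$ with the free group on the letters $a_{ij},b_{ij}$ with $i\geq2$. The $j$-th amalgamation relation can be written
\[
[a_{1j},b_{1j}]=h_j,\qquad\text{where } h_j=c\,\bigl([a_{2j},b_{2j}]\cdots[a_{pj},b_{pj}]\bigr)^{-1}\in G .
\]
So Theorem~\ref{th:handles} applies, with $\Lambda=G\ast\FF_n=K\ast\FF_{n(2p-1)}$.
\endofproof

The case $n=1$ is Theorem~\ref{th:amalgam}. Theorem~\ref{th:main} is the case $K=\langle c\rangle$:

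\begin{corollary}\label{cor:branched}
The group $\itFP{n}$ is orbit equivalent over $C$ to $C\ast\FF_{n(2p-1)}$, and $C$ is a measure free-factor in it. It is ME to $\FF_2$ for finite $n$, and to $\FF_\infty$ for $n=\infty$.
\end{corollary}

\noindent\textsc{Proof}:
The first sentence follows from Corollary~\ref{cor:amalgam} and \textbf{F3}. The group $\Lambda$ is free of rank $r=1+n(2p-1)$. If $n=\infty$, take $L=\Lambda$. If $n$ is finite, take $L=\FF_2$: by Schreier's formula, the kernel of an epimorphism $\FF_2\to\ZZ/(r-1)\ZZ$ is free of rank $r$.
\endofproof

For $n=1$, this says that $C$ is a measure free-factor of $\FF_{2p}$, which is \cite[Th.~3.2]{Gab05}. Likewise, Theorem~\ref{th:amalgam} with $K=\ZZ$ shows that $\ZZ\ast_{c=\kappa}\FF_{2p}$ is orbit equivalent to $\FF_{2p}$ for every non-zero $c\in\ZZ$.

\begin{remark}
\normalfont
Gaboriau also notes that $K\ast_{c=\kappa}\FF_{2p}$ is ME to $\FF_2$ whenever $K$ is. After Theorem~\ref{th:amalgam}, this is a statement about the free product $K\ast\FF_q$ with $q=2p-1$. We have not simplified its standard proof, which we recall; nothing above depends on it. It uses three results.
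\begin{itemize}
\item[(a)] ME is an equivalence relation. Two groups are ME if and only if they have free ergodic p.m.p.\ actions whose orbit relations become isomorphic on sets of positive measure \cite{Fur99a,Fur99b}.
\item[(b)] A treeing realizes the cost. Restricting an ergodic relation to a set of measure $s>0$ does not affect treeability and divides $\mathrm{cost}-1$ by $s$ \cite{Gab00}.
\item[(c)] An ergodic treeable p.m.p.\ relation of integer cost $r\geq2$ is generated by a free action of $\FF_r$ \cite{Hjo06}.
\end{itemize}
By (a) and (b), $K$ has a free ergodic action with a treeing of finite cost $\rho>1$. Extend it to $K\ast\FF_q$ by letting $\FF_q$ act trivially, and take the product with a Bernoulli shift of $K\ast\FF_q$. The resulting action is free and ergodic. The lifted treeing and the generators of $\FF_q$ together form a treeing of cost $\rho+q$. By (b), some restriction has integer cost $r\geq2$. By (c) and (a), $K\ast\FF_q$ is ME to $\FF_r$, hence to $\FF_2$.
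\end{remark}

\end{document}
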